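\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bq}{\mathbf q}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Parabolic Minkowski convolutions]{An elementary proof of the subsolution property of parabolic Minkowski convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35D40, 35K20, 35B50}
\keywords{Minkowski convolution, viscosity solutions, power concavity, theorem on sums, Hopf barrier}

\begin{document}

\begin{abstract}
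Ishige, Liu and Salani proved that a parabolic Minkowski convolution of viscosity solutions to fully nonlinear equations is a subsolution in the Minkowski combination of the domains. We give a short proof that needs only calculus and compactness. The Crandall--Ishii lemma, together with the measure theory behind it, is replaced by one observation: a suitably minimal upper Hessian of a sum of functions of separate variables is block diagonal. The proof treats all exponents at once and requires no Lipschitz regularity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

This paper gives an elementary and self-contained proof of the main theorem of Ishige, Liu and Salani \cite{ILS}. We begin with the setting.

Let $m\geq2$, let $\Omega_1,\dots,\Omega_m\subset\R^n$ be bounded smooth domains, and fix weights $\lambda=(\lambda_1,\dots,\lambda_m)\in(0,1)^m$ with sum $1$. Put $\Omega_\lambda=\sum_i\lambda_i\Omega_i$. All sums run over $i=1,\dots,m$. For $i=\lambda,1,\dots,m$ write
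\[
Q_i=\Omega_i\times(0,\infty),\qquad \partial Q_i=(\partial\Omega_i\times(0,\infty))\cup(\ol\Omega_i\times\{0\}),
\]
and consider the problem
\begin{align}
\partial_tu+F_i(x,t,u,\nabla u,\nabla^2u)&=0\quad\text{in }Q_i,\label{eq}\\
u&=0\quad\text{on }\partial Q_i.\label{bc}
\end{align}
Each $F_i$ is continuous on $\ol Q_i\times[0,\infty)\times(\R^n\setminus\{0\})\times\Sym^n$, where $\Sym^n$ is the space of symmetric matrices. We assume throughout that its lower and upper semicontinuous envelopes satisfy
\begin{equation}\label{mild}
(F_i)_*(x,t,r,0,0)=(F_i)^*(x,t,r,0,0)\in\R.
\end{equation}
Given $0<\alpha\leq1$, $p\in\R$ and functions $u_i\geq0$ on $\ol Q_i$, their \emph{$\alpha$-parabolic Minkowski $p$-convolution} is the function on $\ol Q_\lambda$ defined by
\begin{equation}\label{conv}
\begin{split}
U_{p,\lambda}(x,t)=\sup\Big\{&M_p\big(u_1(x_1,t_1),\dots,u_m(x_m,t_m);\lambda\big):\\
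&(x_i,t_i)\in\ol Q_i,\quad x=\sum_i\lambda_ix_i,\quad t^\alpha=\sum_i\lambda_it_i^\alpha\Big\}.
\end{split}
\end{equation}
Here $M_p$ is the weighted power mean (Section~\ref{sec:means}). The question is when solutions $u_1,\dots,u_m$ produce a subsolution $U_{p,\lambda}$ of the problem with index $\lambda$.

For classical solutions, questions of this type were studied by Salani \cite{Sa} in the elliptic case and by Ishige and Salani \cite{IS1,IS2} in the semilinear parabolic case. The answer in \cite{ILS} covers viscosity solutions and builds on the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. See \cite{CF} for an elliptic counterpart and \cite{ILS2} for a later version with convolution in space only. The proofs in \cite{ILS,CF,ILS2} all invoke the Crandall--Ishii lemma, or theorem on sums \cite[Theorem~3.2]{CIL}. That result in turn rests on Alexandrov's theorem on second derivatives of convex functions and on Jensen's lemma on the measure of contact sets; see \cite[Appendix]{CIL} and \cite{HL,PR}.

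The present proof is simpler in three respects. First, it uses none of these three results. The matrix inequality comes from minimizing a function over a closed set of matrices and testing the minimizer with a Gaussian barrier.

Second, a single penalization takes over the work of three separate steps of \cite{ILS}. These are the two-point variation with Lipschitz bounds that keeps the maximizers off the boundary, the passage to a second definition of solution where the gradient vanishes, and the removal of an error term from the matrix inequality.

Third, one argument covers $p>0$, $p=0$ and $p<0$, and it applies to upper semicontinuous subsolutions with no further regularity.

\subsection{Assumptions and main result}

Let $\sigma=1$ if $p\geq0$ and $\sigma=-1$ if $p<0$. For $k\in\R$, the operators $G_i=G_{i,k}^{p,\alpha}$ of \cite{ILS} are
\[
G_i(x,t,r,\xi,X)=r^kF_i\Big(x,\,t^{\frac1\alpha},\,r^{\frac1p},\,\tfrac1pr^{\frac1p-1}\xi,\,\tfrac1pr^{\frac1p-1}X+\tfrac{1-p}{p^2}r^{\frac1p-2}\xi\otimes\xi\Big)
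\]
if $p\neq0$, and
\[
G_i(x,t,r,\xi,X)=e^{kr}F_i\big(x,\,t^{\frac1\alpha},\,e^r,\,e^r\xi,\,e^r(X+\xi\otimes\xi)\big)
\]
if $p=0$. The variable $r$ stands for $u^p$ or $\log u$. It therefore ranges over $(0,\infty)$ if $p\neq0$ and over $\R$ if $p=0$ (see Appendix~\ref{app}). The two structure conditions of \cite{ILS} are the following.

\begin{itemize}
\item[(H1)] If $p\neq0$, then $\gamma:=\frac1p-1+k$ satisfies $\gamma\leq0$ or $\alpha\gamma\geq1$.
\item[(H2)] For all $(x_i,t_i)\in Q_i$, all $r_i$ in the above range and all $\xi\neq0$,
\[
G_\lambda\Big(\sum_i\lambda_ix_i,\sum_i\lambda_it_i,\sum_i\lambda_ir_i,\xi,Y\Big)\leq\sum_i\lambda_iG_i(x_i,t_i,r_i,\xi,X_i)
\]
whenever $X_i,Y\in\Sym^n$ satisfy the block matrix inequality
\[
\sigma\diag(\lambda_1X_1,\dots,\lambda_mX_m)\leq\sigma\,(\lambda_i\lambda_{i'}Y)_{i,i'=1}^m.
\]
\end{itemize}

Let $\tilde\nu_i(x)$ be the inward unit normal if $x\in\partial\Omega_i$ and zero if $x\in\Omega_i$. Let $\mu(0)=1$ and $\mu(t)=0$ for $t>0$.

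\begin{thm}[The convolution is a subsolution]\label{main}
Let $0<\alpha\leq1$ and $p\in\R$, and let {\rm(H1)} and {\rm(H2)} hold for some $k\in\R$. For $i=1,\dots,m$, let $u_i:\ol Q_i\to[0,\infty)$ be an upper semicontinuous subsolution of \eqref{eq} that is positive in $Q_i$ and zero on $\partial Q_i$. Suppose that
\begin{itemize}
\item[(i)] at least one of the functions $u_i$ is nondecreasing in $t$;
\item[(ii)] if $p>0$, then for every $i$ and every $(x,t)\in\partial Q_i$,
\[
\lim_{\rho\to0+}\frac1\rho\,u_i^p\big(x+\rho\tilde\nu_i(x),\,t+\mu(t)\rho^{1/\alpha}\big)=\infty.
\]
\end{itemize}
Then $U_{p,\lambda}$ is a subsolution of \eqref{eq}--\eqref{bc} with $i=\lambda$.
\end{thm}

This contains \cite[Theorem~1.1]{ILS}. There one also assumes that $p<1$, that the $F_i$ are elliptic, that the problems are well posed, and that every $u_i$ is a solution, monotone in time and locally Lipschitz in space.

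The proof runs as follows. A change of variables turns \eqref{conv} into a supremum of weighted sums $\sum_i\lambda_iw_i(z_i)$, and (H1)--(H2) allow the equations for the $w_i$ to be averaged. This part, Section~\ref{sec:transform}, is taken from \cite{ILS}, with a sign inserted so that only subsolutions occur. We then regularize with a penalty that is quartic in space. Such penalties are a known device for equations singular at zero gradient \cite{BG,JJ}.

What remains is to split an upper Hessian $X$ of a sum into upper Hessians of the summands. Since the variables are separated, the block diagonal part of $X$ is also an upper Hessian. If it differs from $X$, the sum stays well below the paraboloid of $X$ in some direction. The barrier of Hopf \cite{Ho} then produces, at a nearby point, an upper Hessian that is much smaller in one direction and only slightly larger in the others. Hence a suitably minimal $X$ is block diagonal. The resulting statement, Lemma~\ref{key}, is the known semiconvex case of the theorem on sums \cite{CIL,HL,PR}. Its proof is, as far as we know, new.

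\subsection{Application to parabolic power concavity}

Suppose in addition that the problem with index $\lambda$ has a solution $u_\lambda$ and obeys the comparison principle. Theorem~\ref{main} then gives $u_\lambda\geq U_{p,\lambda}$, that is,
\[
u_\lambda\Big(\sum_i\lambda_ix_i,\,M_\alpha(t_1,\dots,t_m;\lambda)\Big)\geq M_p\big(u_1(x_1,t_1),\dots,u_m(x_m,t_m);\lambda\big).
\]
If all the problems coincide, the domain is convex and (H2) holds for every $\lambda$, this says that the solution is $\alpha$-parabolically $p$-concave, as in \cite[Theorem~1.2]{ILS}.

\section{Preliminaries}

\subsection{Power means and boundary values}\label{sec:means}

For $s\in[0,\infty)^m$, let $M_p(s;\lambda)=(\sum_i\lambda_is_i^p)^{1/p}$ if $p\neq0$ and $M_0(s;\lambda)=\prod_is_i^{\lambda_i}$. If $p<0$ and some $s_i$ vanishes, the mean is $0$. It is continuous and nondecreasing in $s$.

Let the $u_i$ be as in Theorem~\ref{main}. When $(x,t)$ stays bounded, the points $(x_i,t_i)$ in \eqref{conv} stay in a compact set. So the supremum is attained and $U_{p,\lambda}$ is upper semicontinuous on $\ol Q_\lambda$. Taking $x_i\in\Omega_i$ and $t_i=t$ shows that $U_{p,\lambda}>0$ in $Q_\lambda$.

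If $x_i\in\ol\Omega_i$ for all $i$ and one of these points is interior, then $\sum_i\lambda_ix_i$ lies in the open set $\Omega_\lambda$: move the other points slightly inward and compensate with the interior one. Thus in \eqref{conv}, $x\in\partial\Omega_\lambda$ forces $x_i\in\partial\Omega_i$ for all $i$. Likewise $t=0$ forces $t_i=0$ for all $i$. Hence $U_{p,\lambda}=0$ on $\partial Q_\lambda$, and only the differential inequality remains to be proved.

\subsection{Jets and viscosity subsolutions}

We write $D$ for derivatives in all variables and $\nabla$ for derivatives in $x$. For a function $f$ defined near $z$, let $Jf(z)$ be the set of pairs $(D\varphi(z),D^2\varphi(z))$, where $\varphi$ is $C^2$ and $f-\varphi$ has a local maximum at $z$. Let $\ol Jf(z)$ be the set of limits of pairs $(q_l,A_l)\in Jf(z_l)$ with $z_l\to z$ and $f(z_l)\to f(z)$. This set is closed.

In space-time we always write $q=(\xi,\eta)\in\R^n\times\R$. The \emph{spatial block} of $A\in\Sym^{n+1}$ is its upper left $n\times n$ block. As in \cite[Definition~2.1]{ILS}, an upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{eq} if
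\[
\eta+(F_i)_*(z,u(z),\xi,X)\leq0
\]
for all $z\in Q_i$ and $(q,A)\in Ju(z)$, where $X$ is the spatial block of $A$. It is a subsolution of \eqref{eq}--\eqref{bc} if it is also upper semicontinuous on $\ol Q_i$ and $u\leq0$ on $\partial Q_i$.

A function $f$ is \emph{semiconvex} near $z$ if $f+\frac c2|\cdot|^2$ is convex near $z$ for some $c$. Comparing second differences of $f$ and of a test function then gives
\begin{equation}\label{lower}
A\geq-cI\quad\text{for all }(q,A)\in\ol Jf(z).
\end{equation}

\subsection{A quartic sup-convolution}

For $j\geq1$ put
\[
\chi_j(x,\tau)=j(|x|^4+\tau^2).
\]
Its gradient $D\chi_j(x,\tau)=j(4|x|^2x,2\tau)$ is a homeomorphism of $\R^{n+1}$. The following property is standard (compare \cite[Lemma~A.5]{CIL}); we include the proof.

\begin{lem}[Transfer of jets]\label{transfer}
Let $K\subset\R^{n+1}$ be compact, and let $w:K\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$. Then
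\[
w^j(z)=\max_{y\in K}\big(w(y)-\chi_j(y-z)\big)
\]
is continuous and locally semiconvex on $\R^{n+1}$. If $(q,A)\in\ol Jw^j(z)$ and $y$ is an interior point of $K$ with $D\chi_j(y-z)=q$, then $(q,A)\in\ol Jw(y)$.
\end{lem}

\begin{proof}
On each ball, $w^j$ is a finite supremum of smooth functions with uniformly bounded gradients and Hessians. This gives the first assertion.

Take $(q_l,A_l)\in Jw^j(z_l)$ with $(z_l,q_l,A_l)\to(z,q,A)$. Let $\varphi_l$ be a corresponding test function, and let $y_l$ realize the maximum $w^j(z_l)$. Then $w(y')-\chi_j(y'-z')-\varphi_l(z')$ has a local maximum on $K\times\R^{n+1}$ at $(y',z')=(y_l,z_l)$. Differentiating in $z'$ gives $D\chi_j(y_l-z_l)=q_l$. Hence $y_l\to y$, and $y_l$ is interior for large $l$. Moving $y'$ and $z'$ by the same vector now gives $(q_l,A_l)\in Jw(y_l)$. Finally, $w(y_l)\to w^j(z)+\chi_j(y-z)\geq w(y)$, so $w(y_l)\to w(y)$ by upper semicontinuity.
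\end{proof}

\section{An increasing transformation of the unknown function}\label{sec:transform}

For $s>0$ let $\theta(s)=\sigma s^p$ if $p\neq0$ and $\theta(s)=\log s$ if $p=0$. In every case $\theta'>0$. Set $\theta(0)=0$ if $p>0$ and $\theta(0)=-\infty$ if $p\leq0$, so that $\theta(M_p(s;\lambda))=\sum_i\lambda_i\theta(s_i)$ on $[0,\infty)^m$. For $z=(x,\tau)$ define
\[
w_i(z)=\theta\big(u_i(x,\tau^{1/\alpha})\big),\qquad W(z)=\theta\big(U_{p,\lambda}(x,\tau^{1/\alpha})\big).
\]
With $L\bz=\sum_i\lambda_iz_i$ for $\bz=(z_1,\dots,z_m)$, formula \eqref{conv} becomes
\begin{equation}\label{W}
W(z)=\max\Big\{\sum_i\lambda_iw_i(z_i):\ z_i\in\ol Q_i,\ L\bz=z\Big\}.
\end{equation}
For $r\in\theta((0,\infty))$ and $\tau>0$ put $H_i(z,r,\xi,X)=G_i(z,\sigma r,\sigma\xi,\sigma X)$ and
\[
\cH_i(z,r,q,X)=a(\tau,r)\,\eta+(H_i)_*(z,r,\xi,X),
\]
where
\[
a(\tau,r)=\begin{cases}\frac{\alpha}{|p|}\,|r|^{\gamma}\,\tau^{1-1/\alpha}&\text{if }p\neq0,\\[2pt]
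\alpha\,e^{(k+1)r}\,\tau^{1-1/\alpha}&\text{if }p=0.\end{cases}
\]
The function $\cH_i$ is lower semicontinuous.

\begin{lem}[The transformed inequality]\label{transform}
Let $i\in\{\lambda,1,\dots,m\}$, let $u>0$ be upper semicontinuous in $Q_i$, and let $w(x,\tau)=\theta(u(x,\tau^{1/\alpha}))$. Then $u$ is a subsolution of \eqref{eq} if and only if
\[
\cH_i(z,w(z),q,X)\leq0
\]
for all $z\in Q_i$ and $(q,A)\in Jw(z)$, where $X$ is the spatial block of $A$. In that case the inequality also holds for $(q,A)\in\ol Jw(z)$.
\end{lem}

\begin{proof}
A $C^2$ function $\varphi$ touches $w$ from above at $(x,\tau)$ exactly when $\psi(x,t)=\theta^{-1}(\varphi(x,t^\alpha))$ touches $u$ from above at $(x,\tau^{1/\alpha})$. If $p\neq0$, then with $v=\sigma\varphi>0$,
\begin{gather*}
\partial_t\psi=\tfrac\alpha pv^{\frac1p-1}\tau^{1-\frac1\alpha}\partial_\tau v,\qquad\nabla\psi=\tfrac1pv^{\frac1p-1}\nabla v,\\
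\nabla^2\psi=\tfrac1pv^{\frac1p-1}\nabla^2v+\tfrac{1-p}{p^2}v^{\frac1p-2}\nabla v\otimes\nabla v.
\end{gather*}
Hence, where $\nabla\varphi\neq0$,
\[
v^k\big(\partial_t\psi+(F_i)_*(x,t,\psi,\nabla\psi,\nabla^2\psi)\big)=\cH_i(z,\varphi,D\varphi,\nabla^2\varphi).
\]
If $p=0$, differentiating $\psi=e^\varphi$ gives this identity with $e^{k\varphi}$ in place of $v^k$. The substitution $(x,\tau,\varphi,\nabla\varphi,\nabla^2\varphi)\mapsto(x,t,\psi,\nabla\psi,\nabla^2\psi)$ is a homeomorphism that preserves the set where the gradient vanishes. Taking lower envelopes therefore extends the identity to that set. The last assertion follows from lower semicontinuity.
\end{proof}

\begin{lem}[Averaging the operators]\label{average}
Assume {\rm(H1)} and {\rm(H2)}. Let $y_i\in Q_i$, $r_i\in\theta((0,\infty))$ and $q=(\xi,\eta)$ with $\eta\geq0$. Let $X_i,Y\in\Sym^n$ satisfy
\begin{equation}\label{matrix}
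\diag(\lambda_1X_1,\dots,\lambda_mX_m)\leq(\lambda_i\lambda_{i'}Y)_{i,i'=1}^m.
\end{equation}
If $\xi=0$, suppose also that every $X_i$ is zero. Then
\[
\cH_\lambda\Big(L\by,\sum_i\lambda_ir_i,q,Y\Big)\leq\sum_i\lambda_i\cH_i(y_i,r_i,q,X_i).
\]
\end{lem}

\begin{proof}
The function $a$ is convex. Indeed, if $p=0$, its logarithm is convex. If $p\neq0$, put $\kappa=1/\alpha-1\geq0$. Up to positive factors, the Hessian of $|r|^\gamma\tau^{-\kappa}$ has diagonal entries $\gamma(\gamma-1)$, $\kappa(\kappa+1)$ and determinant $\kappa\gamma(\gamma-1/\alpha)$. These are nonnegative by (H1). As $\eta\geq0$, this proves the inequality for the terms containing $a$.

For the remaining terms it is exactly (H2) if $\xi\neq0$. If $\xi=0$, apply (H2) with a vector $\xi'\neq0$ and take the lower limit as $\xi'\to0$. By \eqref{mild}, each $H_i(y_i,r_i,\xi',0)$ converges to $(H_i)_*(y_i,r_i,0,0)$.
\end{proof}

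\section{The Minkowski convolution}

Assume the hypotheses of Theorem~\ref{main}. Let $\phi$ be $C^2$, and let $W-\phi$ have a local maximum at $\hat z=(\hat x,\hat\tau)\in Q_\lambda$. By Section~\ref{sec:means} and Lemma~\ref{transform}, it suffices to prove
\begin{equation}\label{goal}
\cH_\lambda\big(\hat z,W(\hat z),D\phi(\hat z),\nabla^2\phi(\hat z)\big)\leq0.
\end{equation}
After adding a constant and $|z-\hat z|^4$ to $\phi$, we have $W(\hat z)=\phi(\hat z)$ and $W<\phi$ on $B\setminus\{\hat z\}$, for some closed ball $B\subset Q_\lambda$ centered at $\hat z$.

\subsection{Penalized maximizers in the interior}

Fix $T>\hat\tau/\min_i\lambda_i$ and put $K_i=\ol\Omega_i\times[0,T]$. Consider
\[
\Phi_j(\by,\bz)=\sum_i\lambda_i\big(w_i(y_i)-\chi_j(y_i-z_i)\big)-\phi(L\bz)
\]
on the closed set where $y_i\in K_i$, $z_i\in\R^{n+1}$ and $L\bz\in B$. This function is upper semicontinuous and tends to $-\infty$ as $|\bz|\to\infty$, so it has a maximum point $(\by^j,\bz^j)$. Put $r^j=\sum_i\lambda_iw_i(y_i^j)$.

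\begin{lem}[Location of the maximizers]\label{interior}
As $j\to\infty$, we have $L\by^j\to\hat z$, $L\bz^j\to\hat z$ and $r^j\to W(\hat z)$. For large $j$ and every $i$,
\[
y_i^j\in\Omega_i\times(0,T),\qquad D\chi_j(y_i^j-z_i^j)=D\phi(L\bz^j),\qquad\partial_\tau\phi(L\bz^j)\geq0.
\]
\end{lem}

\begin{proof}
A maximizer in \eqref{W} for $z=\hat z$ lies in $\prod_iK_i$. Using it for both $\by$ and $\bz$ shows that $\max\Phi_j\geq0$. Therefore
\begin{equation}\label{squeeze}
0\leq\sum_i\lambda_i\chi_j(y_i^j-z_i^j)\leq r^j-\phi(L\bz^j)\leq W(L\by^j)-\phi(L\bz^j).
\end{equation}
The right side is bounded above, so $\by^j-\bz^j\to0$. By upper semicontinuity, $W\geq\phi$ at every limit point of $L\bz^j$, and the only such point of $B$ is $\hat z$. Thus $L\bz^j$ and $L\by^j$ tend to $\hat z$, and \eqref{squeeze} gives $r^j\to W(\hat z)$.

Now let $j$ be large and omit the superscript. Then $L\bz$ is interior to $B$, and differentiating $\Phi_j$ in $z_i$ gives the gradient identity. Write $y_i=(x_i,\tau_i)$. Since $L\by$ is close to $\hat z$, we have $\tau_i<T$. Varying $y_i$ alone gives
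\begin{equation}\label{touch}
w_i(y)-w_i(y_i)\leq\chi_j(y-z_i)-\chi_j(y_i-z_i)\quad\text{for }y\in K_i.
\end{equation}

Suppose that $y_i\in\partial Q_i$. If $p\leq0$, then $w_i(y_i)=-\infty$, contrary to \eqref{squeeze}. If $p>0$, then $w_i(y_i)=0$, and \eqref{touch} gives
\[
w_i\big(x_i+\rho\tilde\nu_i(x_i),\,\tau_i+\rho\mu(\tau_i)\big)=O(\rho),
\]
contrary to (ii). So $y_i\in\Omega_i\times(0,T)$.

Finally, by (i), some $w_i$ is nondecreasing in $\tau$. For this $i$, take $y=(x_i,\tau_i+\rho)$ in \eqref{touch} and let $\rho\to0+$. We get $\partial_\tau\phi(L\bz)=\partial_\tau\chi_j(y_i-z_i)\geq0$.
\end{proof}

\subsection{The key lemma}

\begin{lem}[Splitting an upper Hessian]\label{key}
Let $f_1,\dots,f_m$ be continuous and locally semiconvex on $\R^d$, and let $f(\bz)=\sum_if_i(z_i)$. If $(\bq,A)\in Jf(\bz)$, then there are $A_i\in\Sym^d$ such that
\[
(q_i,A_i)\in\ol Jf_i(z_i)\quad\text{for every }i,\qquad\diag(A_1,\dots,A_m)\leq A.
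\]
\end{lem}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a large $j$ and write $(\by,\bz)=(\by^j,\bz^j)$. Put $q=(\xi,\eta)=D\phi(L\bz)$ and $Y=\nabla^2\phi(L\bz)$. We look for jets $(q,A_i)\in\ol Jw_i(y_i)$ whose spatial blocks $X_i$ satisfy the hypotheses of Lemma~\ref{average}.

\smallskip
\noindent\textbf{Case 1:} $\xi\neq0$. Let $w_i^j$ be the sup-convolution of $w_i$ over $K_i$, and let $f_i=\lambda_iw_i^j$. Then $f-\phi\circ L=\max_{\by'}\Phi_j(\by',\cdot)$ has a local maximum at $\bz$. Lemma~\ref{key}, after division of the $i$th jet by $\lambda_i$, gives $(q,A_i)\in\ol Jw_i^j(z_i)$ with
\[
\diag(\lambda_1A_1,\dots,\lambda_mA_m)\leq D^2(\phi\circ L)(\bz)=\big(\lambda_i\lambda_{i'}D^2\phi(L\bz)\big)_{i,i'=1}^m.
\]
Restricting to spatial directions gives \eqref{matrix}. By Lemmas~\ref{interior} and~\ref{transfer}, $(q,A_i)\in\ol Jw_i(y_i)$.

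\smallskip
\noindent\textbf{Case 2:} $\xi=0$. Since $\nabla\chi_j(y_i-z_i)=0$, the points $y_i$ and $z_i$ have the same spatial component. Hence $A_i=D^2\chi_j(y_i-z_i)$ has spatial block $X_i=0$, and $(q,A_i)\in Jw_i(y_i)$ by \eqref{touch}. Shifting every $z_i$ in $\Phi_j$ by $(x,0)$ shows that $j|x|^4+\phi(L\bz+(x,0))$ has a local minimum at $x=0$. So $Y\geq0$, which gives \eqref{matrix}.

\smallskip
In both cases $\eta\geq0$ by Lemma~\ref{interior}. Lemmas~\ref{average} and~\ref{transform} now yield
\[
\cH_\lambda\big(L\by^j,r^j,D\phi(L\bz^j),\nabla^2\phi(L\bz^j)\big)\leq\sum_i\lambda_i\cH_i\big(y_i,w_i(y_i),q,X_i\big)\leq0.
\]
Let $j\to\infty$. Lemma~\ref{interior} and the lower semicontinuity of $\cH_\lambda$ give \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $N=md$ and $\cK=\{X\in\Sym^N:(\bq,X)\in\ol Jf(\bz)\}$. This set is closed and contains $A$. By \eqref{lower}, there is $c$ such that $X\geq-cI$ for all $X\in\cK$. For $\delta>0$ define the subadditive function
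\[
P(X)=e_{\max}(X)+\delta\tr X,
\]
where $e_{\max}$ is the largest eigenvalue. (Up to a factor, this is the dominative operator of \cite{Br}.) If $X\in\cK$ and $P(X-A)\leq0$, then
\begin{equation}\label{bounds}
-cI\leq X\leq A+\delta(\tr A+cN)I.
\end{equation}
Hence $P(\,\cdot-A)$ has a minimum point $X$ on $\cK$, and $X$ satisfies \eqref{bounds}.

\smallskip
\emph{We claim that $X$ is block diagonal.} Let $E$ be $X$ with its diagonal blocks replaced by zero, and suppose that $E\neq0$. Since $\tr E=0$, the matrix $E$ has a positive eigenvalue. A sufficiently long corresponding eigenvector $\omega$ satisfies $|\omega|>1$ and
\begin{equation}\label{gap}
\la Eh,h\ra>2\quad\text{for }|h-\omega|\leq1.
\end{equation}

Take $(\bq_l,X_l)\in Jf(\bz_l)$ with $(\bz_l,\bq_l,X_l)\to(\bz,\bq,X)$. After replacing $X_l$ by $X_l+I/l$, Taylor's formula gives $\rho_l\in(0,1/l)$ such that
\[
g_l(h):=\frac{f(\bz_l+\rho_lh)-f(\bz_l)-\rho_l\la\bq_l,h\ra}{\rho_l^2}-\frac12\la X_lh,h\ra\leq0\quad\text{for }|h|\leq3|\omega|.
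\]
Let $E_l$ be the off-diagonal part of $X_l$, and let $\pi_i$ be the orthogonal projection of $(\R^d)^m$ onto its $i$th factor. Because the variables of $f$ are separated,
\[
g_l(h)=\sum_ig_l(\pi_ih)-\frac12\la E_lh,h\ra\leq-\frac12\la E_lh,h\ra\quad\text{for }|h|\leq3|\omega|.
\]
So \eqref{gap} shows that, for large $l$, we have $g_l<-1$ on the ball $|h-\omega|\leq1$.

Now take the barrier
\[
b(h)=\exp\big(-\tfrac\beta2|h-\omega|^2\big),\qquad\beta=N+\frac2\delta,
\]
and let $h_l$ maximize $g_l+b$ over $|h|\leq3|\omega|$. As $g_l(0)=0$, we have $g_l(h_l)+b(h_l)\geq b(0)>0$. Since $b\leq1$ and $g_l\leq0$, this forces $g_l(h_l)>-1$ and $b(h_l)\geq b(0)$. Therefore
\[
1<|h_l-\omega|\leq|\omega|.
\]
In particular $h_l$ is an interior maximum point, and so
\[
\big(\bq_l+\rho_l(X_lh_l-Db(h_l)),\ X_l-D^2b(h_l)\big)\in Jf(\bz_l+\rho_lh_l).
\]
Along a subsequence, $h_l\to h$ with $|h-\omega|\geq1$. It follows that $X+Z\in\cK$, where
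\[
Z=-D^2b(h)=\beta b(h)\big(I-\beta(h-\omega)\otimes(h-\omega)\big).
\]
But $P(Z)\leq\beta b(h)\big(1+\delta(N-\beta)\big)=-\beta b(h)<0$. Hence
\[
P(X+Z-A)\leq P(X-A)+P(Z)<P(X-A),
\]
contrary to the choice of $X$. This proves the claim.

\smallskip
Let $\delta\to0$. By \eqref{bounds}, a sequence of these minimizers converges to a matrix $\diag(A_1,\dots,A_m)\leq A$ that belongs to $\cK$. Freezing all variables except the $i$th turns a test function for $f$ into a test function for $f_i$. Applying this to the approximating jets gives $(q_i,A_i)\in\ol Jf_i(z_i)$.
\end{proof}

\appendix

\section{The range of $r$ when $p=0$}\label{app}

In \cite{ILS}, condition (H2) is displayed with $r_i>0$ for every $p$. When $p=0$, the proof there applies it to $r_i=\log u_i$, so it has to be read with $r_i\in\R$, as we have done. The statement is false otherwise.

To see this, let every $\Omega_i$ be the unit ball, and take $p=0$, $\alpha=1$, $k=-1$,
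\[
F_1=\dots=F_m=-\tr X-1,\qquad F_\lambda=-\tr X-r.
\]
Then $G_i=-\tr X-|\xi|^2-e^{-r}$ for $i=1,\dots,m$ and $G_\lambda=-\tr X-|\xi|^2-1$. Since \eqref{matrix} implies $\sum_i\lambda_iX_i\leq Y$, the inequality in (H2) holds whenever all $r_i$ are positive. The solutions $u_i$ are positive and nondecreasing in time, so $U_{0,\lambda}>0$ in $Q_\lambda$. But every subsolution of $\partial_tu=\Delta u+u$ with zero initial and boundary data is nonpositive.

\end{document}
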